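\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\AA{{\mathbf A}}
\def\FF{{\mathbf F}}
\def\PP{{\mathbf P}}
\def\QQ{{\mathbf Q}}
\def\ZZ{{\mathbf Z}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cO{{\mathcal O}}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[Igusa's conjecture modulo $p$ and $p^2$]{A short proof of
Igusa's conjecture on exponential sums modulo $p$ and $p^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cluckers proved Igusa's conjecture on exponential sums modulo $p$ and
$p^2$, with the motivic oscillation index as exponent. We give a
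shorter proof. The key lower bound for this index is obtained from one
resolution of singularities, taken over a field of rational functions,
and from the fact that a nonzero integer has absolute value at
least~$1$. The proof uses no model theory, no motivic integration and
no theorem on poles of zeta functions. It also gives the lower bound
for each separate local field of big residue characteristic, as
Cluckers suggested might hold.
\end{abstract}

\maketitle

\section{Introduction}

To a nonconstant form $f$ in $n$ variables over $\ZZ$ and a prime
power $p^m$ one attaches the sum
$$
E_f(p^m):=p^{-mn}\sum_{x\in(\ZZ/p^m\ZZ)^n}\exp\big(2\pi i f(x)/p^m\big).
$$
Let $\pi$ be an embedded resolution of $f=0$. Write $N_i$ and
$\nu_i-1$ for the orders of $f\circ\pi$ and $\pi^*dx$ along the
components of $f\circ\pi=0$. Discard the components with
$(N_i,\nu_i)=(1,1)$ which meet no other such component. Let
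$\alpha(\pi)$ be the maximum of $-\nu_i/N_i$ over the remaining ones,
or $-2n$ if none remains. Igusa \cite{Igusa} showed that
$$
|E_f(p^m)|\leq c_p\,m^{n-1}p^{m\alpha(\pi)}\qquad(m\geq1).
$$

\begin{conj}[Igusa \cite{Igusa}, as formulated in \cite{Cl}]\label{con}
The constant $c_p$ can be chosen independently of $p$.
\end{conj}

Cluckers \cite[Theorem 6.1]{Cl} proved the cases $m=1$ and $m=2$ in a
stronger form. He replaced $\alpha(\pi)$ by an intrinsic exponent
$\alpha_f\leq\alpha(\pi)$, the motivic oscillation index, he allowed
all local fields of big residue characteristic, and for $m=2$ he
allowed all polynomials. He extended this to quasi-homogeneous
polynomials in \cite{Cl2}. For general $m\geq2$, Cluckers,
Musta\c{t}\u{a} and Nguyen \cite{CMN} settled the case of nonrational
singularities. For rational singularities, Nguyen
\cite[Theorem B]{Ng} obtained uniform bounds which lose a fixed power
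of $p$. The last two results do not contain the theorem of \cite{Cl},
and we know of no proof of it essentially different from the original
one.

\subsection*{}
We reprove that theorem in full, together with its nonhomogeneous
variant, see Theorem \ref{main}. As in \cite{Cl}, the heart of the
matter is the inequality
\begin{equation}\label{low}
\frac{-n+\delta_f}{2}\leq\alpha_f,
\end{equation}
where $\delta_f$ is the dimension of the critical locus of $f$.

The proof of (\ref{low}) in \cite{Cl} is an induction on $n$. A
nontrivial pole of a local zeta function is produced from Denef's
theorem on its degree \cite{Denef}, and is located by a theorem of
Segers \cite{Segers}. The pole is then carried from a hyperplane
section to $f$ by means of quantifier elimination, cell decomposition
and constructible motivic functions. Finally it is turned into a lower
bound by the asymptotic expansions of \cite{Igusa}, \cite{DV}.

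Our proof has no induction and locates no pole. We regard $\delta_f$
of the variables as parameters, and resolve $f$ in the other
$r=n-\delta_f$ variables over the field which the parameters generate.
The slices of a general residue class then have resolutions with one
and the same reduction, so $|f|$ has the same distribution on all of
them. This replaces the model theory. On one slice we consider the
exponential integrals of level $m$, averaged over the additive
characters. These averages are rational numbers with denominator
$O(q^{rm/2})$, where $q$ is the size of the residue field, and
infinitely many of them are nonzero. This gives (\ref{low}) directly.

\subsection*{}
Several ideas are taken from earlier work. The reduction to
(\ref{low}), the use of slices, and the nonvanishing argument, which
plays a degree bound against the first two coefficients of a series,
come from \cite{Cl}. The computation in Lemma \ref{par} is that of
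Denef \cite[Theorem 3.1]{Denef}, carried out with parameters by a
standard spreading-out argument. That divisibility of numbers of
solutions accounts for the exponent $r/2$ is the insight of Segers
\cite{Segers}; we get the divisibility we need from the classical
stationary phase formula. For $m=1$ we replace the estimate of Katz
\cite{Katz} used in \cite{Cl} by the well-known reduction to Deligne's
estimate, cf.~\cite[Section 3]{CN}.

All these steps are proved below. Besides textbook facts, the proof of
Theorem \ref{main} quotes only Hironaka's resolution of singularities
and, for $m=1$, Deligne's estimate. The original proof depends on both
as well.

\subsection*{Some notation}
We follow \cite{Cl}. Fix a number field $k$ with ring of integers
$\cO_k$, a polynomial $f\in k[x_1,\ldots,x_n]$, and an integer $N>0$
such that $Nf$ has coefficients in $\cO_k$. The equations $\grad f=0$
define a scheme $C_f$ over $\cO_k[1/N]$. We write $\delta_f$ for the
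dimension of $C_f\otimes k$, with $\dim\emptyset=-\infty$.

The finite extensions of the nonarchimedean completions of $k$ form a
class $\cA_k$, and the fields $\FF_q((t))$ with an $\cO_k$-algebra
structure form a class $\cB_k$. Put $\cC_k=\cA_k\cup\cB_k$. A second
index $M$, as in $\cC_{k,M}$, restricts to residue characteristic
$>M$. A field $K\in\cC_k$ comes with its valuation ring $\cO_K$, a
uniformizer $\varpi$, the residue field $k_K$ with $q$ elements, the
valuation $v$, the norm $|y|=q^{-v(y)}$, and an additive character
$\psi$ which is trivial on $\cO_K$ but not on $\varpi^{-1}\cO_K$. A
bar denotes reduction modulo $\varpi$. Haar measures give volume $1$
to the Cartesian powers of $\cO_K$.

Suppose that $N\neq0$ in $K$. For $\varphi$ locally constant with
compact support on $K^n$, put
$$
E_{f,K,\varphi}(y):=\int_{K^n}\varphi(x)\psi(yf(x))\,|dx|.
$$
We drop $\varphi$ from the notation when it is the characteristic
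function of $\cO_K^n$. Let $\alpha_{f,K,\varphi}$ be the infimum of
the real $\alpha$ for which $|y|^{-\alpha}E_{f,K,\varphi}(y)$ is
bounded on $K^\times$. The \emph{$K$-oscillation index} and the
\emph{motivic oscillation index} of $f$ are
$$
\alpha_{f,K}:=\sup_\varphi\alpha_{f,K,\varphi},\qquad
\alpha_f:=\lim_{M\to\infty}\ \sup_{K\in\cA_{k,M}}\alpha_{f,K}.
$$
They do not change when a constant is added to $f$, and they are $0$
when $f$ is constant. We read $|y|^{-\infty}$ as $0$ when $|y|>1$.

\section{Two lemmas on integrals over balls}

Split the variables as $x=(u,z)$, with $u=(u_1,\ldots,u_{n-r})$,
$z=(z_1,\ldots,z_r)$ and $1\leq r\leq n$.

\begin{lem}\label{par}
Suppose that $f\neq0$. There is a nonzero $\Delta\in\cO_k[u]$ with the
following property. Let $K\in\cC_k$ and
$(a,b)\in\cO_K^{n-r}\times\cO_K^r$ be such that
$\Delta(a)\in\cO_K^\times$. Then $f$ has coefficients in $\cO_K$, and
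$$
W_{a,b}(T):=q^r\int_{b+\varpi\cO_K^r}T^{v(f(a,z))}\,|dz|
\qquad(0<T<1,\ \ T^\infty:=0)
$$
is a rational function of $T$ which is bounded at $T=\infty$ and
depends on $a$ only through $\bar a$.
\end{lem}

\begin{proof}
View $f$ as a polynomial in $z$ over the field $F=k(u)$. By Hironaka's
theorem \cite{Hir} there are a smooth $F$-variety $Y$ and a morphism
$h:Y\to\AA^r_F$ such that the divisor of $f\circ h$ has simple normal
crossings and
\begin{enumerate}
\item[(i)] $h$ is proper, and is an isomorphism above $\{f\neq0\}$.
\end{enumerate}
The Jacobian of $h$ is invertible wherever $f\circ h$ is. Hence
\begin{enumerate}
\item[(ii)] $Y$ is covered by finitely many open charts, each with an
\'etale map $t=(t_1,\ldots,t_r)$ to $\AA^r$, on which
$$
f\circ h=\varepsilon\prod_i t_i^{N_i},\qquad
h^*dz=\eta\prod_i t_i^{\nu_i-1}\,dt
$$
for some units $\varepsilon,\eta$ and integers $N_i\geq0$,
$\nu_i\geq1$ depending on the chart.
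\end{enumerate}
These data are of finite presentation, and $F$ is the union of the
rings $\cO_k[u][1/\Delta]$. So they are defined, and satisfy (i) and
(ii), over one such ring $R$ \cite[8.8.2, 8.10.5, 17.7.8]{EGA}. We
take $\Delta$ divisible by $N$, so that $\Delta(a)\in\cO_K^\times$
implies $N\in\cO_K^\times$.

Now make the base change $R\to\cO_K$, $u\mapsto a$. It preserves (i)
and (ii). By properness, the inverse image of $b+\varpi\cO_K^r$ in
$Y(K)$ lies in $Y(\cO_K)$. It is thus the disjoint union, over the
$\xi\in Y(k_K)$ with $h(\xi)=\bar b$, of the sets $Y_\xi$ of
$\cO_K$-points reducing to $\xi$. Choose a chart containing $\xi$. By
Hensel's lemma, $t$ maps $Y_\xi$ bianalytically onto the product of
the residue classes $t_1(\xi),\ldots,t_r(\xi)$. Moreover
$|\varepsilon|=|\eta|=1$ on $Y_\xi$. By (i) and the change of
variables formula, the contribution of $Y_\xi$ to $W_{a,b}(T)$ is the
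product over $i$ of the integrals
$$
q\int_{\bar\tau=t_i(\xi)}T^{N_iv(\tau)}|\tau|^{\nu_i-1}\,|d\tau|.
$$
Such a factor is $1$ if $t_i(\xi)\neq0$, and is a geometric series
otherwise. We obtain Denef's formula
$$
W_{a,b}(T)=\sum_{\substack{\xi\in Y(k_K)\\ h(\xi)=\bar b}}\ \
\prod_{i:\ t_i(\xi)=0}\frac{(q-1)T^{N_i}}{q^{\nu_i}-T^{N_i}}.
$$
Each factor is bounded at infinity. The right hand side involves only
the base change of our data along $R\to k_K$, and this homomorphism
depends only on $\bar a$.
\end{proof}

\begin{lem}[Stationary phase]\label{sp}
Let $g\in\cO_K[z_1,\ldots,z_r]$, $w\in\cO_K^r$, $m\geq2$ and
$j=\lceil m/2\rceil$. If $v(y)=-m$, then
$$
\int_{w+\varpi^j\cO_K^r}\psi(yg(z))\,|dz|=
\begin{cases}
q^{-rj}\psi(yg(w))&\text{if }\grad g(w)\equiv0\bmod\varpi^{m-j},\\
0&\text{otherwise.}
\end{cases}
$$
\end{lem}

\begin{proof}
Since $2j\geq m$, one has
$g(w+\varpi^jz)\equiv g(w)+\varpi^j\grad g(w)\cdot z$ modulo
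$\varpi^m$ for $z\in\cO_K^r$. Now use that a nontrivial character of
$\cO_K^r$ has integral zero.
\end{proof}

\section{A lower bound for the motivic oscillation index}

\begin{prop}\label{key}
Let $f$, $r$, $\Delta$, $K$ and $(a,b)$ be as in Lemma \ref{par}, and
suppose that $f$ and $\grad f$ vanish at $(a,b)$. Let $\varphi$ be the
characteristic function of $(a,b)+\varpi\cO_K^n$. Then there are
$y\in K$ of arbitrarily big norm with
$$
|E_{f,K,\varphi}(y)|\geq q^{-n-1}|y|^{-r/2}.
$$
In particular, $\alpha_{f,K}\geq-r/2$.
\end{prop}

\begin{proof}
Put $g(z)=f(a,z)$ and $B=b+\varpi\cO_K^r$. Let $V_m$ be the
proportion, in measure, of the $z\in B$ with $v(g(z))\geq m$, so that
$$
W_{a,b}(T)=\sum_{m\geq0}(V_m-V_{m+1})T^m.
$$
Taylor expansion at $b$ gives $V_0=V_1=V_2=1$. For $m\geq2$ and
$\tau\in K$, orthogonality of characters gives
$$
\theta_m(\tau):=q^{-m}\int_{v(y)=-m}\psi(y\tau)\,|dy|
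=\mathbf 1_{v(\tau)\geq m}-q^{-1}\mathbf 1_{v(\tau)\geq m-1}.
$$
We study the numbers
$$
D_m:=q^r\int_B\theta_m(g(z))\,|dz|=V_m-q^{-1}V_{m-1}.
$$

\emph{Infinitely many $D_m$ are nonzero.} We have
$$
1+\sum_{m\geq2}D_mT^{m-1}=(1-T/q)\sum_{m\geq0}V_{m+1}T^m
=\frac{1-T/q}{1-T}\,\big(1-W_{a,b}(T)\big).
$$
By Lemma \ref{par} this rational function is bounded at infinity. It
is not constant, because $D_2=1-q^{-1}\neq0$. So it is not a
polynomial.

\emph{A nonzero $D_m$ is not small.} Let $j=\lceil m/2\rceil$, and cut
$B$ into balls $w+\varpi^j\cO_K^r$. Integrating Lemma \ref{sp} over
$y$ shows that each ball contributes either $0$ or
$q^{r-rj}\theta_m(g(w))$ to $D_m$. As $q\theta_m$ takes integer
values, $q^{1+r(j-1)}D_m$ is an integer. Since $j-1\leq m/2$, we get
$$
|D_m|\geq q^{-1-rm/2}\qquad\text{whenever }D_m\neq0.
$$

\emph{From the slice to $f$.} By Lemma \ref{par}, replacing $a$ by any
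point of $a+\varpi\cO_K^{n-r}$ does not change $W_{a,b}$. Hence it
changes neither the $V_m$ nor the $D_m$. Averaging over these points,
we find by Fubini's theorem that
$$
D_m=q^n\int_{K^n}\varphi(x)\theta_m(f(x))\,|dx|
=q^{n-m}\int_{v(y)=-m}E_{f,K,\varphi}(y)\,|dy|.
$$
The set $\{v(y)=-m\}$ has measure less than $q^m$, so it contains a
point $y$ with $|E_{f,K,\varphi}(y)|\geq q^{-n}|D_m|$. Together with
the first two steps, this proves the proposition.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.1]{Cl}}]\label{est}
Every $f\in k[x_1,\ldots,x_n]$ satisfies
$(-n+\delta_f)/2\leq\alpha_f$.
\end{theorem}

\begin{proof}
The cases where $f$ is constant or $\delta_f=-\infty$ are trivial, so
suppose that $0\leq\delta_f<n$. We may replace $k$ by any finite
extension $k'$, because $\cA_{k',M}\subset\cA_{k,M}$.

Let $S$ be an irreducible component of dimension $\delta_f$ of $C_f$
over an algebraic closure of $k$. Since $df$ vanishes on $S$, the
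function $f$ is constant on $S$. Enlarging $k$ and subtracting this
constant, we may suppose that $f=0$ on $S$. Let $u$ consist of
$\delta_f$ coordinates which are algebraically independent on $S$, let
$z$ consist of the other $r=n-\delta_f$, and take $\Delta$ from Lemma
\ref{par}. Then $\Delta(u)$ is not identically zero on $S$. After
enlarging $k$ again, there is thus a point $(a,b)\in S(k)$ with
$\Delta(a)\neq0$.

In all but finitely many nonarchimedean completions $K$ of $k$, the
point $(a,b)$ is integral and $\Delta(a)$ is a unit. Proposition
\ref{key} gives $\alpha_{f,K}\geq-r/2$ for all these $K$.
\end{proof}

\section{The sums modulo $p$ and modulo $p^2$}

We recall Deligne's estimate \cite[Th\'eor\`eme 8.4]{Del}. Let
$Q\in\FF_q[z_1,\ldots,z_r]$ have degree $d$ prime to $q$, and suppose
that its leading form defines a smooth hypersurface in $\PP^{r-1}$
(empty if $r=1$). Then, for each nontrivial additive character $\chi$
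of $\FF_q$,
\begin{equation}\label{del}
\Big|\sum_{z\in\FF_q^r}\chi(Q(z))\Big|\leq(d-1)^rq^{r/2}.
\end{equation}

\begin{theorem}[{\cite[Theorems 6.1 and 7.1]{Cl}}]\label{main}
Let $f\in k[x_1,\ldots,x_n]$ have degree $d$ and leading form $f_d$.
There are constants $M$ and $c$ such that
$$
|E_{f,K}(y)|\leq c\,|y|^{\alpha_f}
$$
for all $K\in\cC_{k,M}$ and all $y\in K$ with $v(y)=-2$. The same
holds for $v(y)=-1$ if $f$ is homogeneous, or more generally if
$\delta_{f_d}\leq\delta_f$.
\end{theorem}

\begin{proof}
By Theorem \ref{est} it suffices to bound $|E_{f,K}(y)|$ by
$c|y|^{(-n+\delta_f)/2}$. This is trivial for constant $f$, so let
$d\geq1$. We take $M\geq N$.

Suppose that $v(y)=-2$. A Noether normalization of $C_f\otimes k$
shows that $\sharp C_f(k_K)\leq cq^{\delta_f}$ for $M$ big enough, with
$c$ independent of $K$. (If $\delta_f=-\infty$, then $C_f(k_K)$ is
empty for big $M$, by the Nullstellensatz.) Apply Lemma \ref{sp} to
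$f$, with $j=1$, on each residue class. This gives
$$
|E_{f,K}(y)|\leq q^{-n}\,\sharp C_f(k_K)\leq cq^{-n+\delta_f}
=c\,|y|^{(-n+\delta_f)/2}.
$$

Suppose that $v(y)=-1$ and that $s:=\delta_{f_d}\leq\delta_f$. Then
$$
E_{f,K}(y)=q^{-n}\sum_{x\in k_K^n}\chi(\bar f(x))
$$
for a nontrivial additive character $\chi$ of $k_K$. If $d=1$, this
sum vanishes for big $M$. Let $d\geq2$, so that $0\leq s<n$. By
Euler's identity, the singular locus of the scheme $f_d=0$ in
$\PP_k^{n-1}$ has dimension $s-1$, and is empty if $s=0$. By Bertini's
theorem, a general linear subspace of codimension $s$ over $k$ avoids
this locus and meets the smooth part transversally. So there are
linear coordinates $(u,z)$ over $k$, with $u=(u_1,\ldots,u_s)$, such
that $f_d(0,z)$ is nonzero and defines a smooth hypersurface in
$\PP^{n-s-1}$. For big $M$ this remains true over $k_K$, the change of
coordinates is invertible over $k_K$, and $d$ is prime to $q$. For
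each $u\in k_K^s$ the polynomial $\bar f(u,z)$ in $z$ has leading form
$\bar f_d(0,z)$. Hence (\ref{del}) gives
$$
|E_{f,K}(y)|\leq q^{-n}q^s(d-1)^{n-s}q^{(n-s)/2}
\leq(d-1)^{n-s}\,|y|^{(-n+\delta_f)/2}.\qedhere
$$
\end{proof}

\begin{remark}
For $d\geq2$, the condition $\delta_{f_d}\leq\delta_f$ is the tameness
condition of \cite[Section 7]{Cl}. The bounds in \cite{Cl} are written
as strict inequalities. For finite $\alpha_f$ one obtains these by
enlarging $c$. For $\alpha_f=-\infty$ the assertion, there as here, is
that $E_{f,K}(y)$ vanishes.
\end{remark}

\begin{cor}[{\cite[Corollary 6.2]{Cl}}]
Let $f$ be a nonconstant form over $k$ and $\pi$ an embedded
resolution of $f=0$. There is a constant $c$ such that
$|E_{f,K}(y)|<c|y|^{\alpha(\pi)}$ for all nonarchimedean completions
$K$ of $k$ and all $y\in K$ with $v(y)\in\{-1,-2\}$. In particular,
Conjecture \ref{con} holds for $m=1$ and $m=2$.
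\end{cor}

\begin{proof}
For fixed $K\in\cA_k$ and $\varphi$, Igusa's estimate (\cite{Igusa},
\cite[Proposition 2.7]{DV}) bounds $|E_{f,K,\varphi}(y)|$ on $|y|>1$
by a constant times $|v(y)|^{n-1}|y|^{\alpha(\pi)}$. Thus
$\alpha_f\leq\alpha(\pi)$, and Theorem \ref{main} covers all but
finitely many completions. For the others, use $|E_{f,K}(y)|\leq1$ and
enlarge $c$.
\end{proof}

\section{The lower bound revisited}

This section is not needed for the above. Proposition \ref{key} holds
for each $K$ separately and in any characteristic, and so it also
yields the refinement of (\ref{low}) proposed in
\cite[Remark 5.2]{Cl}. Write $\delta_f(K)$ for the dimension of the
Zariski closure of $C_f(K)$.

\begin{theorem}
For each $f\in k[x_1,\ldots,x_n]$ there is $M$ such that
$$
\frac{-n+\delta_f(K)}{2}\leq\alpha_{f,K}
\qquad\text{for all }K\in\cC_{k,M}.
$$
\end{theorem}

\begin{proof}
We may suppose that $f$ is not constant. Partition $C_f\otimes k$ into
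finitely many smooth irreducible affine $k$-varieties $S$, and put
$e_S=\dim S$. The regular functions on $S$ which are algebraic over
$k$ form a number field $k_S$, over which $S$ is geometrically
irreducible. Since $df=0$ on $S$, the restriction of $f$ to $S$ is an
element $c_S$ of $k_S$. Choose $e_S$ coordinates $u$ which are
algebraically independent on $S$, and let $\Delta_S$ be given by Lemma
\ref{par} for $f-c_S$ over $k_S$.

After replacing $N$ by a multiple, the $S$ extend to subschemes of
$C_f$ which cover $C_f$ and have the following properties. Each $S$ is
smooth of relative dimension $e_S$ over $\cO_{k_S}[1/N]$, one has
$f=c_S$ on $S$, and the fibres of $S^\circ:=S\cap\{\Delta_S\neq0\}$
over $\cO_{k_S}[1/N]$ are nonempty and geometrically irreducible. By
the Lang--Weil estimate \cite{LW}, such a fibre has
$q^{e_S}+O(q^{e_S-1/2})$ points in an extension with $q$ elements of
its base field, uniformly in the fibre. Choose $M\geq N$ such that
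these numbers are positive for $q>M$.

Let $K\in\cC_{k,M}$; we may suppose that $C_f(K)$ is nonempty. Since
$C_f(K)$ is the union of the sets $S(K)$, some $S$ with
$e_S\geq\delta_f(K)$ has a $K$-point. This point makes $K$ an
$\cO_{k_S}$-algebra, so that $K\in\cC_{k_S}$. For this structure
$S^\circ$ has a $k_K$-point, which lifts by smoothness to an
$\cO_K$-point $(a,b)$. Proposition \ref{key}, applied to $f-c_S$ at
$(a,b)$, gives $\alpha_{f,K}\geq(-n+e_S)/2$.
\end{proof}

\end{document}
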